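\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\informal}[2]{\begin{center}\begin{minipage}{0.85\textwidth}
\textbf{Main Theorem #1 (informal).} \emph{#2}\end{minipage}\end{center}}

\begin{document}

\title{The Width of Backtracking and Dynamic Programming for Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formal models of algorithmic paradigms make it possible to prove, without any complexity assumption, that a problem is beyond the reach of a given technique. Priority branching trees are such a model for backtracking and simple dynamic programming. They extend greedy algorithms by keeping many partial solutions at once, and their cost is the number of solutions kept, called the width. The width needed for Knapsack has been open since the model was introduced in 2005. The best known lower bound is about $2^{0.694n}$, and it assumes that all partial solutions read the items in the same order.

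In this work, we show that in the strongest, fully adaptive, version of the model the answer is $2^n/n^{3/2+o(1)}$. The lower bound holds even for randomized algorithms and for profits equal to weights. The upper bound is achieved by a deterministic algorithm for arbitrary profits. We also determine the cost of approximation when profits equal weights: a $(1-\epsilon)$-approximation needs width $1/\epsilon$ up to logarithmic factors.
\end{abstract}

\section{Introduction}
Many algorithms build a solution one item at a time. A greedy algorithm ranks the possible items, receives the first one that occurs in the input, and decides once and for all whether to accept it. A backtracking algorithm may try both decisions, and abandons a partial solution when it is sure that it will not be needed. The textbook dynamic program for Knapsack does the same, by keeping one partial solution for each total weight. Alekhnovich et al.~\cite{abbimp} captured all these algorithms with \emph{priority branching trees} (pBT). The model puts no limit on computation. The only resource is the \emph{width}, that is, the number of partial solutions that are alive at the same time.

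There are three versions of the model. In a \emph{fixed-order} algorithm the ranking is chosen once. In an \emph{adaptive} algorithm it may depend on the items seen so far. In a \emph{fully adaptive} algorithm it may also depend on the decisions taken, so that each partial solution explores the input in its own way, as is usual in backtracking.

Knapsack is a basic test for this theory. Alekhnovich et al.~\cite{abbimp} proved that adaptive algorithms need width $\Omega(2^{n/2}/\sqrt n)$ to solve it on $n$ items, and width $\Omega((1/\epsilon)^{0.315})$ to approximate it within $1-\epsilon$. Li et al.~\cite{li06} raised the two exponents to about $2n/3$ and $0.420$, and asked for the best achievable bounds. Li and Liu~\cite{li07} then raised the first one to about $0.694n$. All these bounds are for \emph{Simple Knapsack}, where profits equal weights, and none of them covers fully adaptive algorithms. Can a clever choice of rankings and pruning rules save an exponential factor over exhaustive search? Can it approximate the optimum with polynomially fewer than $1/\epsilon$ partial solutions?

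\subsection{Our Contribution}
We answer both questions in the negative, for all three versions of the model.
\informal{1}{Every fully adaptive pBT algorithm for Simple Knapsack has width at least $2^n/n^{3/2+o(1)}$, even if it is randomized and succeeds only with constant probability.}
Since width $2^n$ is always enough, this settles the exponent asked for in~\cite{li06}. The earlier proofs use an adversary that reacts to the single ranking shared by all partial solutions. We use instead a random instance with a planted solution. Close to the end of the path that leads to this solution, we change the weight of one unread item of the solution. If the path does not notice the change, then its last node also appears in the tree of the new instance. The old weight can be recovered from the capacity. Hence, an algorithm that often finds the planted solution must have a wide tree on some of the new instances.

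The delicate point is to show that many changes go unnoticed. A ranking gives information about items that have not been read, and it may depend on the capacity, which is correlated with these items. The next example shows that this information is useful.

\begin{example}[Pruning with unread items]\label{ex}
Suppose that an algorithm reads the $s$ lightest items, and then the others from the heaviest down. At any later time, it knows that all unread weights lie between two weights $\alpha\le\beta$ that it has seen. Consider the partial solutions whose residual capacity $r$ satisfies $c\beta\le r<(c+1)\alpha$. Each of them can be completed by any $c$ unread items, and by no $c+1$ of them. Thus, only the most profitable one needs to be kept.
\end{example}

We show that this pruning rule is essentially optimal, provided that different branches use different values of $s$.
\informal{2}{There is a deterministic fully adaptive pBT algorithm of width $O(2^n/n^{3/2})$ for Knapsack.}
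Roughly speaking, a factor $\sqrt n$ is saved because few subsets have weight close to the capacity. A further factor $n$ is saved because the intervals $[\alpha,\beta)$ of different branches are almost disjoint. Finally, our hard instances have capacity $2^n n^{1+o(1)}$, and this is small enough to give nearly tight bounds in terms of the accuracy.
\informal{3}{The width needed to approximate Simple Knapsack within $1-\epsilon$ is $1/\epsilon$, and the width needed to solve Knapsack for capacities up to $C$ is $C$, in both cases up to logarithmic factors.}
The upper bounds in this last statement are due to Kellerer et al.~\cite{kmps} and Bellman~\cite{bellman}. Our contribution is the lower bounds.

\section{Related Work}
Priority algorithms were introduced by Borodin, Nielsen and Rackoff~\cite{bnr} as a model of greedy algorithms, and they correspond to pBT algorithms of width one. The pBT model also covers the simple dynamic programs of Woeginger~\cite{woeginger}. Besides Knapsack, Alekhnovich et al.~\cite{abbimp} study interval scheduling and satisfiability. For 3-SAT they prove an exponential lower bound against fully adaptive algorithms by means of random satisfiable instances, an approach also used by Alekhnovich, Hirsch and Itsykson~\cite{ahi} against myopic DPLL algorithms. We share this general approach.

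Several related models have been proposed. Buresh-Oppenheim, Davis and Impagliazzo~\cite{bdi} allow branches to merge. Davis et al.~\cite{deib} allow the algorithm to branch over rankings without taking any decision, in part so that lower bounds can be moved between problems by reductions. Our lower bound does not address these two extensions. Boyar, Larsen and Pankratov~\cite{blp} study priority algorithms with advice. Jukna~\cite{jukna} proves that the classical dynamic program for Knapsack is essentially optimal among incremental dynamic programs, a model based on branching programs rather than on rankings.

Random weights were used by Chv\'atal~\cite{chvatal} to obtain hard instances for a class of branch-and-bound algorithms. The comparison between a planted subset sum and an independent target is familiar from the work of Impagliazzo and Naor~\cite{in}. The analysis of our algorithm uses the Littlewood--Offord inequality of Erd\H{o}s~\cite{erdos}, and the Fourier comparison with a lazy random walk that goes back to Hal\'asz~\cite{halasz} and to Kahn, Koml\'os and Szemer\'edi~\cite{kks}.

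Outside of the model, the meet-in-the-middle algorithm of Horowitz and Sahni~\cite{hs} takes time about $2^{n/2}$. The known lower bounds that are nearly linear in the capacity and hold for general algorithms rest on conjectures such as the Strong Exponential Time Hypothesis~\cite{abhs}.

\section{Preliminaries}
We write $[n]=\{1,\ldots,n\}$, and logarithms are in base $2$. An instance of \emph{Knapsack} consists of an integer \emph{capacity} $T$ and $n$ \emph{items}. Each item has a name $i\in[n]$, a weight $w_i$ and a profit $p_i$, the last two being non-negative integers. The goal is to find $\x\in\{0,1\}^n$ of maximum profit subject to $\x\cdot\w\le T$. In \emph{Simple Knapsack} we have $p_i=w_i$; we then write $(i,w_i)$ for an item and $(\w,T)$ for an instance. A \emph{history} is a sequence of items with distinct names, each marked as accepted or rejected. These items have been \emph{read}, and the other ones are \emph{unread}.

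\begin{definition}[pBT algorithm~\cite{abbimp}]
A \emph{fully adaptive pBT algorithm} is given $n$ and $T$. For every history $v$, it specifies a total order on all possible items, called the \emph{ranking} of $v$. For every history $v$ and every item, it also specifies a possibly empty set of allowed decisions.

Its \emph{tree} on an instance has the empty history as root. At a node $v$ of depth less than $n$, the algorithm reads the unread item of the instance that comes first in the ranking of $v$. The node has one child for each allowed decision, obtained by appending to $v$ this item and this decision. The \emph{width} of the tree is the largest number of nodes at the same depth. The algorithm \emph{finds} $\x$ if some node of depth $n$ accepts exactly the items with $x_i=1$.
\end{definition}

An algorithm solves a problem if it finds an optimal solution of every instance. Its width on a set of instances is the largest width of its trees on them. A \emph{randomized} algorithm of width $W$ is a probability distribution over algorithms of width at most $W$. Names play no essential role in our results: the lower bound only needs instances with distinct weights, and the upper bound only uses names to break ties.

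\subsection{Paths and Available Weights}
Fix a deterministic algorithm for Simple Knapsack, and suppose that all weights are in $[M]$.

\begin{definition}[Path of a solution]
Given $(\w,T)$ and $\x\in\{0,1\}^n$, the \emph{$\x$-path} is the sequence of histories $v_0,\ldots,v_n$ defined as follows. The history $v_0$ is empty. To obtain $v_{t+1}$, we append to $v_t$ the unread item $(i,w_i)$ that comes first in the ranking of $v_t$, and we accept it if and only if $x_i=1$.
\end{definition}

This path is defined even if the algorithm does not allow some of its decisions. The algorithm finds $\x$ if and only if the whole $\x$-path is in the tree. Note also that, for fixed $(\w,T)$, a sequence of $n$ decisions determines the items that are read, one after the other. Hence, the map from $\x$ to the sequence of decisions along the $\x$-path is a bijection of $\{0,1\}^n$.

\begin{definition}[Available weights]
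Let $v$ be a history of length $t$ with proper prefixes $v_0,\ldots,v_{t-1}$, and let $i$ be a name that does not occur in $v$. A weight $a\in[M]$ is \emph{available} for $i$ at $v$ if, for every $\tau<t$, the ranking of $v_\tau$ puts $(i,a)$ after the $(\tau+1)$-th item of $v$. We denote the set of these weights by $A_i(v)$.
\end{definition}

The set $A_i(v)$ depends on $T$ and $v$, but not on the actual weights of the unread items.

\begin{lemma}[Unnoticed Changes]\label{lem:change}
Let $v$ be on the $\x$-path of $(\w,T)$, and let $i$ be unread at $v$. Then $w_i\in A_i(v)$. Moreover, let $\w'$ be obtained from $\w$ by replacing $w_i$ with any $a\in A_i(v)$. Then the $\x$-paths of $(\w,T)$ and $(\w',T)$ coincide up to $v$, and $v$ is in the tree of $(\w',T)$ whenever it is in the tree of $(\w,T)$.
\end{lemma}
\begin{proof}
At each step before $v$, the item that is read precedes all the other unread items of $(\w,T)$. In particular it precedes $(i,w_i)$, and so $w_i\in A_i(v)$. It also precedes $(i,a)$, by definition of $A_i(v)$. By induction on the steps, the same items are then read in $(\w',T)$. The allowed decisions are the same too, since they only depend on $n$, $T$, the history and the item just read.
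\end{proof}

\section{The Lower Bound}\label{sec:lower}
Let $M=2^n\lceil\log n\rceil$, and let $\I_n$ be the set of instances of Simple Knapsack with $n$ distinct weights in $[M]$ and capacity at most $nM$. We call $\x$ an \emph{exact solution} if $\x\cdot\w=T$.

\begin{theorem}\label{thm:lower}
Fix $\gamma>0$. Suppose that a randomized fully adaptive pBT algorithm has width $W$ on $\I_n$, and finds an exact solution with probability at least $\gamma$ on every instance of $\I_n$ that has one. Then $W\ge 2^n/n^{3/2+o(1)}$.
\end{theorem}

We prove the theorem through three lemmas. Throughout, $n$ is sufficiently large, and we set
\[
k=\left\lceil\sqrt{\log n}\,\right\rceil+1,\qquad
\delta=n^{-\frac{k+1}{k-1}},\qquad
J=\lceil 2\log n\rceil .
\]
Observe that $1/\delta=n^{1+o(1)}$ and $k(J+1)^{k+1}=n^{o(1)}$. We let $R$ be the set of integers at distance at most $M\sqrt{n\log n}$ from $n(M+1)/4$. Thus $R\subseteq[nM]$ and $|R|\le 3M\sqrt{n\log n}$.

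\subsection{Planted Instances}
Choose $\w\in[M]^n$ and $\x\in\{0,1\}^n$ uniformly and independently. The \emph{planted instance} of the pair $(\w,\x)$ is $(\w,T)$ with $T=\x\cdot\w$. We say that the pair is \emph{typical} if the weights are distinct, $\x$ has at least $k$ ones, $T\in R$, and $\x$ is the only exact solution.

\begin{lemma}[Typical Pairs]\label{lem:typical}
A random pair is typical with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Two weights coincide with probability at most $n^2/M$, and $\x$ has fewer than $k$ ones with probability at most $(n+1)^k2^{-n}$. The capacity has mean $n(M+1)/4$ and variance at most $nM^2$. By Chebyshev's inequality, it is outside $R$ with probability at most $1/\log n$. Finally, fix $\x$ and $\y\ne\x$, and condition on all weights except one in a coordinate where they differ. This shows that $\y\cdot\w=\x\cdot\w$ with probability at most $1/M$. Hence, a second exact solution exists with probability at most $2^n/M\le 1/\log n$.
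\end{proof}

We now fix a deterministic algorithm, and single out the node at which we will change a weight.

\begin{definition}[Switching node]
Let $(\w,T)$ be any instance, not necessarily a planted one, and let $\x$ have at least $k$ ones. The \emph{switching node} $v(\w,T,\x)$ is the first history on the $\x$-path at which exactly $k$ unread items have $x_i=1$. We denote by $K(\w,T,\x)$ the set of names of these $k$ items.
\end{definition}

We say that a pair $(\w,\x)$ is \emph{confined} if $\x$ has at least $k$ ones and, in its planted instance, $|A_i(v(\w,T,\x))|\le\delta M$ for every $i\in K(\w,T,\x)$. An algorithm may use the capacity to pin down the last item of the solution. The next lemma shows that it can rarely pin down all the last $k$.

\begin{lemma}[Confinement is Rare]\label{lem:confined}
For every deterministic algorithm, a random pair is confined with probability at most $1/n$.
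\end{lemma}
\begin{proof}
Fix $\x$, a set $K$ of $k$ names with $x_i=1$, and the weights of the items outside $K$. We count the choices of $(w_i)_{i\in K}$ for which the pair is confined and $K(\w,T,\x)=K$.

As these $k$ weights vary, $T=\x\cdot\w$ takes at most $kM$ values. Fix one of them; this fixes all the rankings. If $K(\w,T,\x)=K$, then no item of $K$ is read on the way to the switching node. Hence, this node is obtained by ignoring the items of $K$, and following the rankings and the decisions of $\x$ until all items $i\notin K$ with $x_i=1$ have been read. In particular, all the choices that we count for this value of $T$ have the same switching node $v$, and thus the same sets $A_i(v)$.

If there is any such choice, then these sets have size at most $\delta M$ for $i\in K$. By Lemma~\ref{lem:change}, each choice has $w_i\in A_i(v)$ for all $i\in K$. Moreover, any $k-1$ of these weights determine the last one, because $\x\cdot\w=T$. So there are at most $(\delta M)^{k-1}$ choices for each $T$. Summing over $T$ and $K$, we bound the probability by
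\[
\binom nk\cdot\frac{kM\,(\delta M)^{k-1}}{M^k}=\binom nk\,k\,\delta^{k-1}\le n^k\cdot n^{-(k+1)}=\frac1n.\qedhere
\]
\end{proof}

\subsection{The Switching Argument}
The width enters the proof only through the following bound.

\begin{lemma}[Few Switching Nodes Survive]\label{lem:survive}
Suppose that the tree of $(\w,T)$ has width at most $W$. Then there are at most $(J+1)^{k+1}(W+2^{n-J})$ vectors $\x$ with at least $k$ ones such that $v(\w,T,\x)$ is in the tree.
\end{lemma}
\begin{proof}
Consider first the vectors whose switching node has at most $J$ unread items. The tree has at most $(J+1)W$ nodes with at most $J$ unread items. Given the node, $\x$ is determined by the choice of $k$ unread items, and there are at most $J^k$ such choices. This accounts for at most $(J+1)^{k+1}W$ vectors.

For every other vector, the last $J$ decisions on the $\x$-path include at most $k$ acceptances. There are at most $2^{n-J}\sum_{c\le k}\binom Jc\le 2^{n-J}(J+1)^k$ such sequences of decisions, and each of them corresponds to a single $\x$.
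\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The planted instance of a typical pair $(\w,\x)$ belongs to $\I_n$, and has $\x$ as its only exact solution. By Lemma~\ref{lem:typical} and averaging, there is a deterministic algorithm of width at most $W$ on $\I_n$ such that, with probability at least $\gamma-o(1)$, a random pair is typical and the algorithm finds $\x$. Fix this algorithm. Let $\G$ be the set of pairs that are typical, are not confined, and for which the algorithm finds $\x$. By Lemma~\ref{lem:confined},
\begin{equation}\label{eq:G}
|\G|\ge(\gamma-o(1))\,2^nM^n .
\end{equation}

Take $(\w,\x)\in\G$, and let $T=\x\cdot\w$ and $v=v(\w,T,\x)$. Select one name $i\in K(\w,T,\x)$ with $|A_i(v)|>\delta M$. A \emph{switch} of this pair replaces $w_i$ with a weight in $A_i(v)$ that differs from the other $n-1$ weights, and leaves $T$ and $\x$ unchanged. Its result is a triple $(\w',T,\x)$. Each pair of $\G$ has at least $\delta M-n\ge\delta M/2$ switches.

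Since the algorithm finds $\x$, the node $v$ is in the tree of $(\w,T)$. By Lemma~\ref{lem:change}, we then have that $v(\w',T,\x)=v$, and that this node is in the tree of $(\w',T)$. Moreover, $T\in R$ and $(\w',T)\in\I_n$. Thus, by Lemma~\ref{lem:survive}, the number of triples that result from some switch is at most $M^n\,|R|\,(J+1)^{k+1}(W+2^{n-J})$.

Each triple results from at most $k$ switches. Indeed, the name $i$ must be one of the $k$ elements of $K(\w',T,\x)$. Once $i$ is chosen, the old weight $w_i$ is determined by the equation $\x\cdot\w=T$, since $x_i=1$. Counting the switches in these two ways gives
\[
|\G|\cdot\frac{\delta M}{2}\le k\,M^n\,|R|\,(J+1)^{k+1}\,(W+2^{n-J}).
\]
Together with \eqref{eq:G} and $2^{-J}\le n^{-2}$, this yields
\[
\gamma-o(1)\le\frac{6k\,(J+1)^{k+1}\sqrt{n\log n}}{\delta}\left(\frac{W}{2^n}+\frac1{n^2}\right)=n^{3/2+o(1)}\cdot\frac{W}{2^n}+o(1),
\]
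and the theorem follows.
\end{proof}

\section{A Matching Algorithm}\label{sec:upper}
We next show that the factor $n^{3/2}$ in Theorem~\ref{thm:lower} can really be saved, for all weights and profits.

\begin{theorem}\label{thm:upper}
There is a deterministic fully adaptive pBT algorithm that solves Knapsack and has width $O(2^n/n^{3/2})$ on instances with $n$ items.
\end{theorem}

We may assume that $n$ is large. Let $b=\lfloor\log(n/4)\rfloor$, $L=2^b$ and $J=\lceil2\log n\rceil$. Then $n/8<L\le n/4$, $b\le n/4$ and $L+J+1\le n/2$. Order all possible items by weight, breaking ties in a fixed way. The algorithm only uses this ranking and its reverse. For the analysis, we renumber the items of the instance in this order, so that $w_1\le\cdots\le w_n$.

\subsection{The Algorithm}
The algorithm first reads the $b$ heaviest items and allows both decisions for each of them. It numbers the resulting nodes from $1$ to $L$ according to their decisions, and we call the subtree below the $s$-th node \emph{branch $s$}. In branch $s$, it reads the items $1,\ldots,s$ in increasing order, and then all the remaining ones in decreasing order. Every node with more than $J$ unread items is kept.

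Consider now the depth at which $j\le J$ items are unread. In branch $s$ these are the items $s+1,\ldots,s+j$. Their weights lie between $\alpha=w_s$ and $\beta=w_{s+j+1}$, and the items $s$ and $s+j+1$ have both been read. The \emph{candidates} are the two extensions of each node of branch $s$ kept at the previous depth. The \emph{residual} $r$ of a candidate is $T$ minus the weight of its accepted items. A candidate is \emph{critical} if
\begin{equation}\label{eq:critical}
c\alpha\le r<c\beta\quad\text{for some }c\in\{1,\ldots,j\}.
\end{equation}
If it is not critical and $r\ge0$, its \emph{type} is the largest $c\in\{0,\ldots,j\}$ such that $c\beta\le r$. In branch $s$, the algorithm keeps:
\begin{itemize}[nosep]
\item all the critical candidates;
\item for each type, one candidate of maximum profit among those of that type, with ties broken in a fixed way.
\end{itemize}
This rule is allowed in the model. Indeed, all nodes of a branch at the same depth have read the same items, and so each of them can compute on its own which candidates of the branch are kept.

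\begin{lemma}[Correctness]\label{lem:correct}
The algorithm finds an optimal solution.
\end{lemma}
\begin{proof}
Consider a candidate of type $c$ with residual $r$. We claim that a set $Z$ of unread items has weight at most $r$ if and only if $|Z|\le c$. If $|Z|\le c$, then its weight is at most $c\beta\le r$. If $|Z|>c$, then $c<j$, and so $r<(c+1)\beta$. As the candidate is not critical, this implies that $r<(c+1)\alpha$, which is at most the weight of $Z$.

We now show by induction that, at every depth, some kept node extends to an optimal solution. This is clear as long as all nodes are kept. For the inductive step, some candidate $u$ extends to an optimal solution by accepting a set $Z$ of unread items. Its residual is non-negative. Hence, if $u$ is not kept, then the same branch keeps a candidate $u'$ of the same type and with at least the same profit. By the claim, $Z$ also fits in the residual of $u'$, and so $u'$ extends to an optimal solution.
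\end{proof}

\subsection{Bounding the Width}
It remains to count the critical candidates. We use the following form of the Littlewood--Offord inequality.

\begin{theorem}[\cite{erdos}]\label{thm:erdos}
Let $a_1,\ldots,a_m\ge\lambda>0$, and choose independent uniform signs. Then $\sum_i\pm a_i$ lies in any given open interval of length $2\lambda$ with probability at most $2^{-m}\binom{m}{\lfloor m/2\rfloor}\le 1/\sqrt m$.
\end{theorem}

Fix $j\in[J]$. For $s\in[L]$, let
\[
F_s=[n-b]\setminus\{s+1,\ldots,s+j\},\qquad g_s=w_{s+j+1}-w_s,
\]
and let $X_s$ be the weight of a uniformly random subset of $F_s$. We set $Q_s=\sup_t\Pr[t\le X_s\le t+g_s]$ if $g_s>0$, and $Q_s=0$ if $g_s=0$. A single $Q_s$ can be of order $1/\sqrt n$. The next lemma shows that, for fixed $j$, the sum of all of them is of no larger order.

\begin{lemma}[Joint Anti-Concentration]\label{lem:anti}
There is an absolute constant $C_0$ such that $\sum_{s=1}^L Q_s\le C_0\,(j+1)(4/3)^j/\sqrt n$.
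\end{lemma}
\begin{proof}
Let $\eta_1,\ldots,\eta_{n-b}$ be independent variables, each equal to $0$ with probability $3/4$, and to each of $1$ and $-1$ with probability $1/8$. Define
\[
Y=\sum_{i\in[n-b]}\eta_iw_i,\qquad Y_s=\sum_{i\in F_s\setminus\{s\}}\eta_iw_i .
\]

We first compare $X_s$ with $Y_s$, for an index $s$ with $g_s>0$. Let $\phi_s$ and $\psi_s$ be their characteristic functions. Since $|\cos(z/2)|\le\frac12\left(1+\cos^2(z/2)\right)=\frac34+\frac14\cos z$, we have
\[
|\phi_s(\theta)|=\prod_{i\in F_s}\left|\cos\frac{\theta w_i}{2}\right|\le\prod_{i\in F_s\setminus\{s\}}\left(\frac34+\frac14\cos(\theta w_i)\right)=\psi_s(\theta).
\]
The triangle function $f(z)=\max\{0,1-|z|/g_s\}$ can be written as $f(z)=\int\kappa(\theta)e^{\mathrm{i}\theta z}\,d\theta$, where $\kappa(\theta)=(1-\cos(g_s\theta))/(\pi g_s\theta^2)$ is non-negative and integrable. Moreover, $f\ge1/2$ on $[-g_s/2,g_s/2]$. Hence, for every $t$,
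\[
\Pr[t\le X_s\le t+g_s]\le 2\,\E f\!\left(X_s-t-\frac{g_s}2\right)\le2\int\kappa\,|\phi_s|\le2\int\kappa\,\psi_s=2\,\E f(Y_s)\le2\Pr[|Y_s|<g_s].
\]
As $Y_s$ is symmetric, it follows that $Q_s\le4\Pr[0\le Y_s<g_s]$.

We next express all these bounds in terms of the single variable $Y$. The event that $\eta_s=1$ and $\eta_{s+1}=\cdots=\eta_{s+j}=0$ has probability $\frac18(3/4)^j$, is independent of $Y_s$, and implies that $Y=Y_s+w_s$. Therefore
\begin{equation}\label{eq:Qs}
Q_s\le32\,(4/3)^j\,\Pr[w_s\le Y<w_{s+j+1}].
\end{equation}
This trivially holds also when $g_s=0$. The intervals $[w_u,w_{u+1})$ are pairwise disjoint, and $[w_s,w_{s+j+1})$ is the union of those with $s\le u\le s+j$. Thus, every real number belongs to $[w_s,w_{s+j+1})$ for at most $j+1$ values of $s$. Setting $q=L+J+1$ and summing \eqref{eq:Qs}, we obtain
\[
\sum_{s=1}^LQ_s\le32\,(j+1)(4/3)^j\,\Pr[0\le Y<w_q].
\]

It is left to show that the last probability is $O(1/\sqrt n)$. We may assume that $w_q>0$. The items $q,\ldots,n-b$ have weight at least $w_q$, and their number is $m\ge n/4$. By Chebyshev's inequality, at least $m/8$ of them have $\eta_i\ne0$, except with probability at most $12/m$. Condition on which of them have $\eta_i\ne0$, and on the variables $\eta_i$ with $i<q$. The remaining signs are independent and uniform, and so Theorem~\ref{thm:erdos} with $\lambda=w_q$ gives $\Pr[0\le Y<w_q]\le 12/m+\sqrt{8/m}$.
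\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:correct}, we only need to bound the number of nodes with $j$ unread items, for each $j$. If $j>J$, there are at most $2^{n-j}\le2^n/n^2$ of them. If $j\le J$, at most $L(J+1)=O(n\log n)$ of them are not critical, and none is critical when $j=0$.

So let $j\in[J]$, and consider branch $s$. The decisions on the $b$ heaviest items are fixed in this branch, and thus a node is identified by the subset of $F_s$ that it accepts. If $g_s=0$, no node is critical. Otherwise, \eqref{eq:critical} requires the weight of this subset to lie in one of $j$ given intervals, of lengths $g_s,2g_s,\ldots,jg_s$. These can be covered by at most $j^2$ intervals of length $g_s$. In both cases, branch $s$ has at most $j^2\,2^{n-b-j}\,Q_s$ critical nodes. By Lemma~\ref{lem:anti} and $2^b>n/8$, the total over all branches is at most
\[
8C_0\,j^2(j+1)\left(\frac23\right)^j\cdot\frac{2^n}{n^{3/2}} .
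\]
The theorem follows, since $j^2(j+1)(2/3)^j$ is bounded by a constant.
\end{proof}

An exact solution of Simple Knapsack is optimal, and every optimal solution is exact if an exact one exists. Theorems~\ref{thm:lower} and~\ref{thm:upper} then give the following.

\begin{corollary}
The minimum width of a fully adaptive pBT algorithm that solves Knapsack on $n$ items is $2^n/n^{3/2+o(1)}$. The same holds for Simple Knapsack, and for randomized algorithms with constant success probability.
\end{corollary}

\section{Approximation Guarantee of Narrow Trees}
In this section we measure the width in terms of the capacity and of the accuracy, taking the worst case over the number of items. As before, the lower bounds also hold for randomized algorithms with constant success probability.

Bellman's dynamic program~\cite{bellman} keeps one most profitable partial solution for each total weight. It is thus a fixed-order algorithm of width at most $C+1$ on instances of capacity at most $C$. This is nearly optimal.

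\begin{corollary}\label{cor:capacity}
Let $C$ be sufficiently large. Suppose that a fully adaptive pBT algorithm for Simple Knapsack finds an exact solution of every instance of capacity at most $C$ that has one. Then its width on instances of capacity at most $C$ is at least $C/\log^3C$.
\end{corollary}
\begin{proof}
Let $n$ be the largest integer such that $n2^n\lceil\log n\rceil\le C$. Then all instances of $\I_n$ have capacity at most $C$. Moreover, $n\le\log C$ and $C\le2^nn^{1+o(1)}$. By Theorem~\ref{thm:lower}, the width is at least $C/n^{5/2+o(1)}\ge C/\log^3C$.
\end{proof}

\begin{theorem}\label{thm:apx}
Every fully adaptive pBT algorithm that always finds a $(1-\epsilon)$-approximate solution of Simple Knapsack has width $\Omega\big(1/(\epsilon\log^3(1/\epsilon))\big)$ as $\epsilon\to0$. Conversely, a fixed-order algorithm achieves this approximation with width at most $2/\epsilon+2$.
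\end{theorem}
\begin{proof}
For the lower bound, let $C=\lceil1/\epsilon\rceil-1$, and take an instance of capacity $T\le C$ that has an exact solution. A $(1-\epsilon)$-approximate solution has integer weight at least $(1-\epsilon)T>T-1$, and so it is exact. The claim then follows from Corollary~\ref{cor:capacity}.

The upper bound is the trimming rule of Kellerer et al.~\cite{kmps}, whose analysis we include for completeness. Let $\Delta=\epsilon T$, and cover $[0,T]$ with at most $1/\epsilon+1$ disjoint half-open \emph{buckets} of length $\Delta$. Read the items in any fixed order. After each item, the candidates are the feasible extensions of the kept nodes. In each bucket, keep one lightest and one heaviest candidate. The width is as claimed. We identify a node with its weight.

The heaviest candidate is always kept. Hence, if some candidate ever has weight at least $T-\Delta$, we are done. Suppose that this never happens. We show by induction that every subset of the read items of weight $z\le T$ is \emph{enclosed}: there are kept weights $\ell\le z\le u$ with $u-\ell\le\Delta$. At the end, applying this to the optimal weight $z$ gives $u=z$, as desired.

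The claim is trivial before the first item. When an item of weight $a$ is read, each new weight is of the form $z=z'+a$, where $z'$ was enclosed by some $\ell'$ and $u'$. Then $\ell'+a\le z\le T$ is a candidate, so that $\ell'+a<T-\Delta$, and therefore $u'+a<T$ is a candidate too. Thus every $z$, old or new, lies between two candidates at distance at most $\Delta$. If $z$ itself is not kept, let $\ell<z<u$ be the closest kept weights on its two sides. They exist because the lightest and the heaviest candidates are kept. If no candidate lies strictly between $\ell$ and $u$, then $u-\ell\le\Delta$ by what we just showed. If some candidate does, then the two kept weights of its bucket are at most $\ell$ and at least $u$, respectively, and again $u-\ell\le\Delta$.
\end{proof}

\section{Conclusions}
We have determined, up to a factor $n^{o(1)}$, the width that fully adaptive priority branching trees need for Knapsack. No choice of rankings and pruning rules saves more than a factor $n^{3/2+o(1)}$ over exhaustive search, and sorting by weight from both ends already saves a factor of order $n^{3/2}$. As a consequence, the classical exact dynamic program, and the classical approximate one for Simple Knapsack, are optimal in this model up to logarithmic factors.

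Some questions remain open. For deterministic adaptive algorithms, our results give the width only up to a polynomial factor, since the algorithm of Section~\ref{sec:upper} uses different rankings in different branches. For approximating Knapsack with arbitrary profits, there is still a gap between Theorem~\ref{thm:apx} and the upper bound $O(1/\epsilon^2)$ of~\cite{abbimp}. Finally, it would be interesting to find the right exponent when branches may merge~\cite{bdi} or split for free~\cite{deib}. In the latter case a solution no longer has a unique path, which is what Lemma~\ref{lem:confined} relies on.

\end{document}
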